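# Reduction of minimal Lagrangians at singular levels of the moment map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajigaya proved that invariant minimal Lagrangians correspond to minimal Lagrangians in the Kähler quotient, provided that $0$ is a regular value of the canonical moment map and the group acts freely on the zero level. We remove both hypotheses. For every Hamiltonian action of a compact group by holomorphic isometries, we obtain a bijection with stationary Lagrangian varifolds in one smooth, usually incomplete, stratum of the quotient. No mass bound or boundary condition at the other strata is needed. For Fano manifolds we prove that this stratum is nonempty exactly when the generic stabilizer of the complexified group is reductive, and we deduce existence theorems.

## 1. Introduction

Let $(M,J,\omega,g)$ be a Kähler manifold of complex dimension $n$, not necessarily complete, with Ricci form $\rho$. Let a compact Lie group $K$ act by holomorphic isometries, with equivariant moment map $\mu$, so that $d\mu^\xi=\omega(\xi_M,\cdot)$. Fix a smooth invariant function $f$, and put
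$$\tilde g=e^{2f}g,\qquad Z=\mu^{-1}(0),\qquad m^\xi=-\tfrac12\operatorname{div}(J\xi_M)-n\,df(J\xi_M)\quad(\xi\in\mathfrak k).$$
Every connected invariant Lagrangian lies in $Z$ after a constant is added to $\mu$.

If $\rho=C\omega+n\,dd^cf$ with $C\ne0$, then $m/C$ is a moment map [K, Proposition 2.7]. We call this situation, with $\mu=m/C$, the *canonical case*.

### Previous results

Kajigaya's theorem [K, Theorem 2.11], which builds on Hsiang–Lawson [HL], concerns the canonical case. It says that an invariant $\tilde g$-minimal Lagrangian lies in $Z$. If moreover $0$ is a regular value and $K$ acts freely on $Z$, an invariant Lagrangian $L\subset Z$ is minimal if and only if $L/K$ is minimal for the Hsiang–Lawson metric.

These hypotheses are restrictive. For $SO(n)$ acting on $\mathbb{CP}^n$ with $n\ge3$, every point of $Z$ is critical for $\mu$.

Fujihara–Kajigaya–Wood [FKW] recently treated two-dimensional orbifold quotients and proved convergence results for the cohomogeneity-one flow. Their main theorems assume that $0$ is a regular value and that $K$ acts freely on $L$. Reduction on a single orbit type has been used by Dong [D] for Hamiltonian minimality, and by Madnick–Wood [MW] for cohomogeneity one in $\mathbb C^n$.

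Existence of homogeneous examples is treated by Bedulli–Gori [BG] when $h^{1,1}=1$, and by Pacini [Pa] on positive Kähler–Einstein manifolds whose generic orbit is totally real of dimension $n$. Goldstein [Go] found infinitely many minimal Lagrangian tori in toric Kähler–Einstein manifolds. Mironov [Mi] constructed examples from torus actions and real structures; see also [T].

### The main theorem

For $p\in M$ let $O_p=T_p(Kp)$. For $p\in Z$ this space is isotropic, and we define complex subspaces $E_p$ and $W_p$ by the orthogonal decompositions
$$T_pM=O_p\oplus JO_p\oplus E_p,\qquad E_p=E_p^{K_p}\oplus W_p .$$
Set
$$Z^\circ=\{p\in Z:W_p=0\},\qquad \pi:Z^\circ\to Q=Z^\circ/K .$$
The space $Q$ is a smooth manifold (see §2). It has the usual reduced Kähler metric $g_Q$, obtained by identifying $T_{\pi(p)}Q$ with $E_p$. On a component of complex dimension $d$, the Hsiang–Lawson metric is
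$$g_{HL}=v^{2/d}g_Q,\qquad v(\pi(p))=e^{nf(p)}\operatorname{vol}_g(Kp).$$
If $d=0$, we give each point the volume $v$.

A varifold is a Radon measure $V$ on the bundle of tangent planes $(x,P)$ of a given dimension. We write $V(A)$ for its mass over a subset $A$ of the manifold. It is *stationary* if $\int\operatorname{div}_PY\,dV=0$ for every compactly supported vector field $Y$.

An $n$-varifold on $M$ is *$K$-Lagrangian* if it is invariant and is carried by pairs $(x,P)$ with $P$ Lagrangian and $O_x\subset P$. The last condition is automatic for invariant rectifiable varifolds, and in particular for submanifolds. The *reduction* $\mathcal RV$ is the push-forward of $V|_{Z^\circ}$ under $(x,P)\mapsto(\pi (x),\pi_*P)$.

**Theorem A.** *Use the metrics $\tilde g$ on $M$ and $g_{HL}$ on $Q$.*

**(a)** *Every stationary $K$-Lagrangian varifold is supported in $\{m=0\}$. If it is supported in $Z$, it has no mass on $Z\setminus Z^\circ$.*

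**(b)** *Reduction is a bijection from the stationary $K$-Lagrangian varifolds of $M$ supported in $Z$ onto the stationary Lagrangian varifolds of $Q$ supported in $\pi(Z^\circ\cap\{m=0\})$. It and its inverse preserve rectifiability, multiplicities and weak convergence. For each compact $A\subset M$ there are a compact $A'\subset Q$ and a constant $c$, independent of $V$, with*
$$V(A)\le c\,\mathcal RV(A').\tag{1}$$

**(c)** *Let $\phi:L\to M$ be an equivariant Lagrangian immersion with image in $Z$. Then $L^\circ=\phi^{-1}(Z^\circ)$ is open and dense, and $L^\circ/K\to Q$ is a Lagrangian immersion. The mean curvature forms $\tilde\alpha$ of $L$ and $\tilde\beta$ of $L^\circ/K$ satisfy*
$$\tilde\alpha(X+\xi_L)=\tilde\beta(\pi_*X)-m^\xi$$
*for $X\in TL^\circ$ orthogonal to the orbits.*

*In the canonical case the support conditions in (b) are automatic. Thus all stationary $K$-Lagrangian varifolds of $M$ correspond to all stationary Lagrangian varifolds of $Q$.*

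If $K$ acts freely on $Z$, then $Z^\circ=Z$, and in the canonical case (c) is Kajigaya's identity.

The main new point is surjectivity in (b), which is a removable singularity theorem. A stationary Lagrangian in $Q$, with no assumption on its behaviour at the ends, lifts to one that has locally finite mass and is stationary across all the singular strata.

This is false for general minimal submanifolds. Let $\mathbb Z_2$ act on $\mathbb C^2$ by $(z,w)\mapsto(z,-w)$, so that $Z^\circ=\{w\ne0\}$. The surfaces $\{z=e^{1/w^2}\}$ and $\{(x+iy,\pm y):x\in\mathbb R,\ y>0\}$ are invariant, minimal and properly embedded in $Z^\circ$. The first has infinite area near the origin, and the second is not stationary in $\mathbb C^2$.

Singular objects must be allowed in (b). For the maximal torus of $SU(3)$ acting on $\mathbb C^3$, $Q$ is the flat punctured plane, and a ray lifts to the Harvey–Lawson cone.

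### Fano manifolds

In the remaining statements $M$ is a Fano manifold, $\omega\in2\pi c_1(M)$, $K$ is connected, and we are in the canonical case with $C=1$. Put $G=K^{\mathbb C}$.

**Theorem B.** *The following are equivalent.*

1. *Some invariant Kähler form on $(M,J)$, in any class, admits a nonempty invariant Lagrangian submanifold, not necessarily closed.*
2. *The stabilizer $G_x$ is reductive for all $x$ in some nonempty open set.*
3. *$Q\neq\emptyset$.*

*In that case $d=\dim_{\mathbb C}Q$ is the codimension of a generic $G$-orbit.*

The implication (2)⇒(3) is an anticanonical analogue of Popov's stability criterion for semisimple groups acting on affine spaces [Po].

**Theorem C.** *Assume the conditions of Theorem B. Suppose that either $d\le1$, or $M$ has an antiholomorphic isometric involution that has a fixed point and normalizes the image of $K$.*

*Then there is a nonempty embedded invariant minimal Lagrangian $L$, closed in $Z^\circ$, that has finite volume and is stationary in all of $(M,\tilde g)$. If $d=0$, it is compact. If $d=1$, then $\overline L\setminus L$ consists of at most two orbits.*

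*If $d=1$ and all orbits in $Z$ have the same dimension, there are infinitely many compact smoothly immersed invariant minimal Lagrangians with distinct images.*

**Corollary D.** *Let $M$ be a projective space, Grassmannian or flag manifold of a Hermitian vector space $\mathbb V$, with its invariant Kähler–Einstein metric. Let $K\subset SU(\mathbb V)$ be any closed connected subgroup. Then $M$ carries a nonzero invariant stationary integral Lagrangian varifold if and only if the generic stabilizer of $K^{\mathbb C}$ is reductive.*

We do not claim that $\overline L$ is smooth in Theorem C, nor existence for $d\ge2$ without an involution.

## 2. The local model

The $\tilde g$-divergence along an $n$-plane $P$ is
$$D_PY=\operatorname{div}^g_PY+n\,df(Y).$$
We repeatedly use the following fact. If $P$ is Lagrangian, then $T_xM=P\oplus JP$ orthogonally. Hence
$$\operatorname{tr}_Pb=\tfrac12\operatorname{tr}b\quad\text{for every $J$-invariant bilinear form } b.\tag{2}$$

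In the next lemma, $\nabla$ applied to a function is its gradient in the submanifold $(N,g|_N)$.

**Lemma 1.** *Let $p\in Z$, $H=K_p$ and $q=\dim_{\mathbb C}W_p$. There are an invariant open set $U$ and invariant submanifolds $S,N$, closed in $U$, with*
$$Kp\subset S\subset Z\cap U\subset N,$$
*and a smooth invariant function $u=r^2\geq0$ on $N$ vanishing exactly on $S$, with the following properties.*

1. *Stabilizers on $S$ are conjugate to $H$. Those on $N\setminus S$ are conjugate to proper subgroups of $H$.*
2. *For $s\in S$, $T_sS=O_s\oplus E_s^{K_s}$ and $T_sN=O_s\oplus E_s$. Also $\dim_{\mathbb C}W_s=q$.*
3. *Uniformly over Lagrangian planes $P\subset TN$, we have $D_P\nabla u=2q+O(r)$. On $N\setminus S$, $|\nabla r|^2=1+O(r)$.*
4. *For every smooth invariant vector field $Y$ on $M$, $g(\nabla r,Y)=O(r)$.*

*Proof.* The Marle–Guillemin–Sternberg normal form [SL, §2] equivariantly identifies a neighbourhood of $Kp$ with a neighbourhood of the zero section in
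$$K\times_H\big((\mathfrak k/\mathfrak h)^*\oplus E_p^H\oplus W_p\big).$$
In this model $\mu[k,a,e,w]=\operatorname{Ad}_k^*(a+\mu_W(w))$. Here $\mu_W:W_p\to\mathfrak h^*$ is the quadratic moment map, and we have fixed an invariant splitting $\mathfrak k^*=(\mathfrak k/\mathfrak h)^*\oplus\mathfrak h^*$. Thus $Z=\{a=0,\ \mu_W(w)=0\}$.

Put $N=\{a=0\}$ and $S=\{a=0,\ w=0\}$. Property 1 follows from $W_p^H=0$.

At $s\in S$, the formula for $\mu$ gives $T_sN=\ker d\mu=(JO_s)^\perp$. The group $K_s$ acts trivially on $T_sS/O_s$, and has no nonzero fixed vector in $T_sN/T_sS$. This proves property 2.

The manifold $N$ is an open subset of a vector bundle over $S$, with fibre coordinate $w$. The fibre at $s$ is naturally $T_sN/T_sS\cong W_s$. Let $r$ be the fibre norm induced by $g|_{W_s}$. Along $S$ we then have
$$du=0,\qquad \operatorname{Hess}^Nu=2g(\Pi\,\cdot,\cdot),\tag{3}$$
where $\Pi$ is orthogonal projection onto $W_s$. Shrink $U$ so that the Taylor estimates below are uniform.

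Extend $\operatorname{Hess}^Nu$ by zero on $TN^\perp$. Along $S$ this form is $J$-invariant with trace $4q$. By (2), its trace on every Lagrangian plane is $2q$ over $S$, and hence $2q+O(r)$ over $N$. Also $df(\nabla u)=O(r)$, and (3) gives $|\nabla u|^2=4u+O(r^3)$. This proves property 3.

Finally, $Y(s)$ is fixed by $K_s$, so it is orthogonal to $W_s$. By (3), the function $g(\nabla u,Y)$ and its differential vanish on $S$. It is therefore $O(r^2)$, which proves property 4. ∎

If $q=0$, then $S=Z\cap U=N$. So $Z^\circ$ is open in $Z$ and is a submanifold with normal bundle $JO$. The map $\pi$ is locally a projection $K/H\times B\to B$. In particular, $Z^\circ$ is closed in the open set
$$M^\circ=M\setminus(Z\setminus Z^\circ).$$

We compare stabilizers first by dimension and then by number of components. Every nonempty subset of $Z$ has a point with smallest stabilizer. By property 1, near that point the subset lies in $S$.

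## 3. Reduction over $Z^\circ$

Let $P\supset O_x$ be Lagrangian. The field $J\xi_M$ is real holomorphic, so its covariant derivative commutes with $J$. It is also orthogonal to $P$. Thus (2) gives, for any function $\varphi$,
$$D_P(\varphi J\xi_M)=-\varphi\, m^\xi.\tag{4}$$
For submanifolds this computation appears in [BG] and [K]. Integrating (4) proves the first assertion of Theorem A(a).

**Lemma 2.** *Let $Y$ be an invariant vector field, and let $\bar Y$ be the projection to $Q$ of its part tangent to $Z^\circ$. Let $x\in Z^\circ$, write the normal part of $Y(x)$ as $J\xi_M(x)$, and let $P\supset O_x$ be Lagrangian. Then $P\subset T_xZ^\circ$ and*
$$D_PY=\operatorname{div}^{g_{HL}}_{\pi_*P}\bar Y-m^\xi(x).$$

*Proof.* We have $P\subset(JO_x)^\perp=T_xZ^\circ$, so only $Y|_{Z^\circ}$ matters. Its normal part is locally a sum $\sum\varphi_iJ(\xi_i)_M$ with $\sum\varphi_i(x)\xi_i=\xi$. By (4), it contributes $-m^\xi(x)$.

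The flow $\Phi_t$ of the tangential part is equivariant. Its $g$-Jacobian on $P$ is the product of its Jacobians on $O_x$ and on $P/O_x\cong\pi_*P$. The first factor is constant along the orbit, so it equals $\operatorname{vol}_g(K\Phi_t x)/\operatorname{vol}_g(Kx)$. Differentiating and adding the $df$ term, the tangential part contributes
$$\operatorname{div}^{g_Q}_{\pi_*P}\bar Y+\bar Y(\log v)=\operatorname{div}^{g_{HL}}_{\pi_*P}\bar Y.\qquad ∎$$

**Proof of Theorem A(c).** Suppose that a nonempty open subset of $L$ maps into $Z\setminus Z^\circ$. Choose a point in it whose image $p$ has smallest stabilizer. A neighbourhood of that point maps into $S$. Then a Lagrangian plane lies in the proper complex subspace $W_p^\perp$, which is impossible. Hence the open set $L^\circ$ is dense.

At $y\in L^\circ$, the slice representation of $K_y$ embeds in $E_{\phi(y)}$, so it is trivial. Therefore $L^\circ/K$ is a manifold, and it is immersed in $Q$ as a Lagrangian.

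The mean curvature form is $\tilde\alpha=\tilde g(J\tilde H,\cdot)|_L$. It satisfies $\tilde\alpha(X)=D_{TL}(JX)$ for tangent fields $X$, and the same holds for $\tilde\beta$ on $Q$. The formula now follows from (4) and Lemma 2. ∎

Let $\mathcal V$ be the class of $K$-Lagrangian varifolds **in $M^\circ$** that are supported in $Z^\circ$ and stationary in $M^\circ$.

**Lemma 3.** *Reduction is a bijection from $\mathcal V$ onto the stationary Lagrangian varifolds of $Q$ supported in $\pi(Z^\circ\cap\{m=0\})$. It preserves rectifiability and multiplicities in both directions.*

*Proof.* For $x\in Z^\circ$, the Lagrangian planes containing $O_x$ correspond to the Lagrangian planes of $E_x$, on which $K_x$ acts trivially. The space of such pairs $(x,P)$, modulo $K$, is therefore the Lagrangian Grassmann bundle of $Q$. Since $K$ is compact, invariant Radon measures upstairs correspond bijectively to Radon measures downstairs.

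By averaging, stationarity of an invariant varifold need only be tested on invariant fields. Every compactly supported field on $Q$ is $\bar Y$ for an invariant field $Y$ compactly supported in $M^\circ$. So (4) and Lemma 2 give the bijection.

If $\Gamma\subset Q$ is a $C^1$ submanifold of dimension $d$, Fubini's theorem gives
$$\pi_*\big(\mathcal H^n_{\tilde g}|_{\pi^{-1}\Gamma}\big)=v\,\mathcal H^d_{g_Q}|_\Gamma=\mathcal H^d_{g_{HL}}|_\Gamma .$$
Hence rectifiable varifolds lift to rectifiable varifolds with the same multiplicity.

Conversely, on $K/H\times B$ the weight of an invariant varifold is the product of the invariant probability measure and a measure $\nu$ on $B$. Suppose it is rectifiable. The projection to $K/H$ has positive Jacobian on its tangent planes, because they contain the orbit directions. The coarea formula disintegrates the weight into $d$-rectifiable measures on the slices. Almost all of these equal $\nu$, so $\nu$ is rectifiable. ∎

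We also justify the remark that $O_x\subset P$ holds almost everywhere for an invariant rectifiable varifold. Under blow-up at $x$ by the factor $1/t$, the maps $\exp(t\xi)$ converge to translation by $\xi_M(x)$. The approximate tangent plane is invariant under this translation, so it contains $\xi_M(x)$.

## 4. Removing the singular strata

**Proposition 4.** *Every $V\in\mathcal V$, extended by zero, has locally finite mass and is stationary in $M$. Moreover, (1) holds uniformly on $\mathcal V$.*

The cutoff in Step 1 is adapted from extension arguments for positive currents (cf. [Si]). Step 2 is in the spirit of boundary monotonicity formulas [Al]. Both depend on Lemma 1(3), which is where the Lagrangian condition enters.

*Proof.* Call a point of $M$ *good* if there are an invariant open neighbourhood $U'$ of it, a compact set $A\subset Z^\circ$ and a constant $c$ such that every $V\in\mathcal V$ satisfies $V(U')\le cV(A)$ and is stationary in $U'$. All points of $M^\circ$ are good. By compactness and partitions of unity, it suffices to show that every point is good.

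Suppose not, and choose a bad point $p$ with smallest stabilizer. Apply Lemma 1 at $p$; here $q\ge1$. Every point of $U\setminus S$ is good, so each $V\in\mathcal V$ is locally finite and stationary there.

In $U$, the measure $V$ is carried by planes tangent to $N\setminus S$. We may therefore test it with any compactly supported section of $TM|_{N\setminus S}$, extended to $U\setminus S$. Write $\nabla^P$ and $\nabla^\perp$ for the components of a gradient along and orthogonal to $P$.

Fix a smooth nondecreasing function $\eta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\eta_\varepsilon(t)=\eta(t/\varepsilon)$.

**Step 1: the mass bound.** Choose $\chi,\psi\in C_c^\infty(N,[0,1])$, with $\chi=1$ near $Kp$ and $\psi=1$ near $\operatorname{supp}\chi$. By Lemma 1(3), we may assume $U$ so small that $D_P\nabla u\ge3/2$. For sufficiently small $\kappa>0$, the function
$$h=u-\kappa(1-\chi)$$
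then satisfies $D_P\nabla h\ge1$.

Since $h\le u$, the field $\psi\,\eta_\varepsilon(h)\nabla h$ has compact support in $N\setminus S$. Test with it and discard the nonnegative term $\psi\,\eta_\varepsilon'(h)|\nabla^Ph|^2$. This gives
$$\int\psi\,\eta_\varepsilon(h)\,dV\le\int\eta_\varepsilon(h)\,|\nabla\psi|\,|\nabla h|\,dV .$$
Where the right integrand is nonzero, we have $\chi=0$ and hence $u>\kappa$. Letting $\varepsilon\to0$ yields
$$V(\{\chi=1\})\le c\,V(\operatorname{supp}\psi\cap\{u\ge\kappa\}),$$
with $c$ independent of $V$. The set on the right is compact and consists of good points. So the required mass bound holds on an invariant neighbourhood $U'\subset U$ of $Kp$.

**Step 2: the planes are asymptotically radial.** Now let $\psi\ge0$ be any function in $C_c^\infty(N\cap U')$. Constants may depend on $V$ and $\psi$, but not on $\varepsilon$. From $D_P\nabla u=2rD_P\nabla r+2|\nabla^Pr|^2$ and Lemma 1(3),
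$$D_P\nabla r=\frac{q-1+|\nabla^\perp r|^2}{r}+O(1).$$
Test with $\psi\,\eta_\varepsilon(r)\nabla r$. Since $q\ge1$ and $V(U')<\infty$, we obtain
$$\int\psi\Big(\eta_\varepsilon'(r)\,|\nabla^Pr|^2+\eta_\varepsilon(r)\,\frac{|\nabla^\perp r|^2}{r}\Big)dV\le c.\tag{5}$$
By Fatou's lemma, $\psi|\nabla^\perp r|^2/r$ is integrable. Since $\eta_\varepsilon'(r)\le (c/r)\mathbf 1_{\{r\le2\varepsilon\}}$, dominated convergence gives
$$\int\psi\,\eta_\varepsilon'(r)\,|\nabla^\perp r|^2\,dV\longrightarrow0.\tag{6}$$
Combining (5), (6) and $|\nabla r|^2=1+O(r)$, for small $\varepsilon$ we also have
$$\int\psi\,\eta_\varepsilon'(r)\,dV\le c.\tag{7}$$

**Step 3: stationarity.** By averaging, it suffices to consider an invariant field $Y$ compactly supported in $U'$. Choose $\psi=1$ on $N\cap\operatorname{supp}Y$. Testing with $\eta_\varepsilon(r)Y$ gives
$$\int\eta_\varepsilon(r)\,D_PY\,dV=-\int\eta_\varepsilon'(r)\,g(\nabla^Pr,Y)\,dV .$$
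By Lemma 1(4),
$$|g(\nabla^Pr,Y)|\le c\,\psi\,(r+|\nabla^\perp r|).$$
The contribution of $r$ is $O(\varepsilon)$ by (7). The contribution of $|\nabla^\perp r|$ tends to zero by Cauchy–Schwarz, (6) and (7). Thus $\int D_PY\,dV=0$, and $p$ is good. This is a contradiction. ∎

**Proof of Theorem A(a) and (b).** Let $V$ be a stationary $K$-Lagrangian varifold supported in $Z$. Then $V|_{Z^\circ}\in\mathcal V$. By Proposition 4, the remainder $V'=V|_{Z\setminus Z^\circ}$ is also stationary.

If $V'\ne0$, apply Lemma 1 at a point $p$ of its support with smallest stabilizer. In $U$, the varifold $V'$ is supported in $S$, and its planes lie in $(JO_s)^\perp=T_sN$. Test with $\psi\nabla u$, where $\psi\ge0$ and $\psi(p)>0$. We get $2q\int\psi\,dV'=0$, a contradiction. This proves (a).

Lemma 3 and Proposition 4 now give the bijection, the assertions on rectifiability and multiplicity, and (1).

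Reduction preserves weak convergence because $Z^\circ$ is open in $Z$ and $\pi$ is proper. Conversely, suppose $\mathcal RV_i\to\mathcal RV$. By (1), the $V_i$ have locally bounded mass. Every subsequential limit is a stationary $K$-Lagrangian varifold supported in $Z$ with reduction $\mathcal RV$. By injectivity it equals $V$. ∎

## 5. Proof of Theorem B

The group $G$ acts algebraically on the projective manifold $M$. Let $b$ be the complex bilinear extension to $\mathfrak g$ of an invariant inner product on $\mathfrak k$.

Call a subset of $M$ *thin* if it lies in a countable union of locally closed complex submanifolds of positive codimension. By Baire's theorem, a thin set contains neither a nonempty open set nor a nonempty Lagrangian submanifold.

We use three standard results.

- **The Białynicki-Birula decomposition** [BB]. Let $\lambda:\mathbb C^*\to G$ be a one-parameter subgroup and $F$ a component of its fixed set. Then $F^+=\{y:\lim_{\tau\to0}\lambda(\tau)y\in F\}$ is a smooth locally closed subvariety. Its fibre $A_z$ over $z\in F$ is an affine space. In linearizing coordinates at $z$, the germs of $F^+$ and $A_z$ are the sums of the nonnegative and the positive weight spaces, respectively.
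- **The Kostant–Rosenlicht theorem.** Orbits of a unipotent group on an affine variety are closed.
- **The Hilbert–Mumford criterion** [GRS]. The orbit $Gx$ meets $Z$ if and only if, for every $\xi\in\mathfrak k$ generating a circle, the point $z=\lim_{t\to\infty}\exp(it\xi)x$ satisfies $\mu^\xi(z)\ge0$, with equality only if $z\in Gx$. In that case $Gx\cap Z$ is a single $K$-orbit.

Normalize such a $\xi$ so that $\lambda(e^{-t})=\exp(it\xi)$ defines a one-parameter subgroup. Since $\mu=m$ and $\xi_M(z)=0$,
$$\mu^\xi(z)=-\tfrac12\operatorname{div}(J\xi_M)(z)=w,\tag{8}$$
where $w$ is the sum of the weights of $\lambda$ on $T_zM$.

**Lemma 5.** *Let $x\in F^+$ have limit $z$. Suppose that $b$ is nondegenerate on $\mathfrak s=\operatorname{Lie}G_x$, and that $T_xM=\mathfrak g\cdot x+T_xF^+$. Then $w\ge0$, and $w=0$ implies $z\in Gx$.*

*Proof.* Say that $e\in T_xM$ *admits the exponent $k$* if $|\lambda(\tau)_*e|=O(\tau^k)$ as $\tau\downarrow0$. Linearizing near $z$, we see that vectors in $T_xF^+$ admit the exponent $0$, and vectors in $T_xA_z$ admit the exponent $1$. We also see that the modulus of the complex Jacobian of $\lambda(\tau)$ at $x$ is comparable to $\tau^w$. Hadamard's inequality therefore gives
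$$w\ge k_1+\dots+k_n\tag{9}$$
whenever a complex basis of $T_xM$ admits the exponents $k_1,\dots,k_n$.

Write $\mathfrak g=\bigoplus\mathfrak g_j$, where $\operatorname{Ad}\lambda(\tau)=\tau^j$ on $\mathfrak g_j$. For $\zeta\in\mathfrak g_j$, the vector $\zeta\cdot x$ admits the exponent $j$, because
$$\lambda(\tau)_*(\zeta\cdot x)=\tau^j\,\zeta\cdot(\lambda(\tau)x).$$

Let $\mathfrak s_j$ be the projection of $\mathfrak s\cap\mathfrak g_{\ge j}$ to $\mathfrak g_j$. Choose a basis of $\mathfrak s$ with $\dim\mathfrak s_j$ elements of lowest weight $j$. After applying $\operatorname{Ad}\lambda(\tau)$, its Gram determinant for $b$ is $O(\tau^{2\sum j\dim\mathfrak s_j})$. This determinant is a nonzero constant, so $\sum j\dim\mathfrak s_j\le0$.

Choose complements $\mathfrak g_j=\mathfrak s_j\oplus\mathfrak c_j$. Looking at lowest components shows that $\bigoplus\mathfrak c_j$ is a complement to $\mathfrak s$. Since $b$ pairs $\mathfrak g_j$ with $\mathfrak g_{-j}$, we have $\sum j\dim\mathfrak g_j=0$. Hence $\sum j\dim\mathfrak c_j\ge0$.

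Bases of the spaces $\mathfrak c_j$ give a basis of $\mathfrak g\cdot x$. Complete it to a basis of $T_xM$ using vectors of $T_xF^+$, with exponent $0$. The exponents have nonnegative sum, so $w\ge0$ by (9).

Suppose $w=0$, and expand $e\in T_xA_z$ in this basis. If a basis vector with exponent at most $0$ had a nonzero coefficient, we could replace that vector by $e$. Then (9) would give $w\ge1$. Therefore $T_xA_z\subset\mathfrak g_{>0}\cdot x$.

The unipotent group with Lie algebra $\mathfrak g_{>0}$ preserves $A_z$. Its orbit through $x$ is open by this inclusion, and closed by Kostant–Rosenlicht. So the orbit is all of $A_z$, and it contains $z$. ∎

**(2)⇒(3).** We prove the stronger statement
$$M\setminus GZ^\circ\ \text{ is thin.}\tag{10}$$

A reductive subgroup of $G$ is conjugate to the complexification of a subgroup of $K$, so $b$ is nondegenerate on its Lie algebra. On the Zariski open set of orbits of maximal dimension, nondegeneracy of $b$ on $\operatorname{Lie}G_x$ is a Zariski open condition. By (2), it holds outside a proper subvariety.

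For each pair $(\lambda,F)$, the critical values of the action map $G\times F^+\to M$ lie in a proper subvariety, by generic smoothness. This set of critical values depends only on the conjugacy class of $(\lambda,F)$, and there are countably many classes.

Thus, for $x$ outside a thin set, Lemma 5 applies to every $\lambda$. By (8) and the Hilbert–Mumford criterion, $M\setminus GZ$ is thin.

There are finitely many orbit types, and each set $S$ of Lemma 1 is open in the part of $Z$ with its orbit type. So $Z\setminus Z^\circ$ is covered by countably many such $S$ with $q\ge1$. The differential of $G\times S\to M$ at $(a,s)$ has image $a_*(W_s^\perp)$, a complex subspace of constant codimension $q$. By the constant rank theorem, $GS$ is thin. This proves (10).

**(3)⇒(1).** Take the preimage of a small Lagrangian disc in $Q$.

**(1)⇒(2).** Since $H^1(M;\mathbb R)=0$, the action is Hamiltonian for the given Kähler form. After shifting the moment map, a component of the Lagrangian lies in its zero set $Z'$. By Theorem A(c), $Z'^\circ\neq\emptyset$.

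At $p\in Z'^\circ$ we have $O_p\perp JO_p$. Hence $\operatorname{Lie}G_p=(\operatorname{Lie}K_p)^{\mathbb C}$, and $G_p$ is reductive. The set $GZ'^\circ$ is open, because $T_pZ'^\circ+JO_p=T_pM$. This proves (2).

The same openness argument, applied near any $p\in Z^\circ$, shows that the generic $G$-orbit has complex dimension $\dim_{\mathbb R}O_p=n-d$. ∎

## 6. Existence

By Theorem A, the first part of Theorem C follows once we find a nonempty properly embedded minimal Lagrangian in $(Q,g_{HL})$. For $d=0$, take a point.

### Real structures

Let $\sigma$ be the involution. The function $f\circ\sigma-f$ is pluriharmonic and vanishes at a fixed point, so it is zero. The formula for $m$ then shows that $\sigma$ preserves $Z$. It also preserves $Z^\circ$ and permutes the $G$-orbits. It induces an antiholomorphic isometric involution of $(Q,g_{HL})$.

The fixed set $M^\sigma$ is Lagrangian, so by (10) it contains a point $x\in GZ^\circ$. The set $Gx\cap Z$ is a single $K$-orbit and is preserved by $\sigma$. Hence $Q^\sigma$ is nonempty. It is a properly embedded totally geodesic Lagrangian, as required.

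### The case $d=1$

The set $Z$ is connected [Ki]. By [SL], $Z/K$ is stratified by finitely many connected symplectic manifolds. One stratum is open and dense, and the others have smaller dimension. Therefore $Q$ is the dense stratum, and its complement is finite.

At each omitted point apply Lemma 1, with $S=Kp$. In the local model, $Z$ is invariant under scaling of $w$. So for small $\delta$, the region $\{0<r\le\delta\}\subset Q$ is a product of $(0,\delta]$ with finitely many circles. The radial curves have uniformly bounded $g_{HL}$-length, since $v$ is bounded. Removing the regions $\{r<\delta\}$ leaves a compact connected surface $Q_\delta$.

By Lemmas 1 and 2, for $\delta$ small, the $g_Q$-gradient of $u$ has positive $g_{HL}$-divergence along every line in these regions. Hence the level circles of $r$ are strictly convex as boundaries of the sublevel sets.

For $0<\varepsilon<\delta$, remove the regions $\{r<\varepsilon\}$ and cap each boundary circle as follows. In Fermi coordinates the metric is $dt^2+a(t,\theta)^2d\theta^2$, with $\theta\in\mathbb R/2\pi\mathbb Z$ and $t\ge0$ on the retained side. Convexity says that $\partial_ta>0$ near $t=0$. Extend $a$ smoothly to $-1\le t\le0$, keeping $\partial_ta>0$, with $a=t+1$ near $t=-1$.

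This gives closed oriented Riemannian surfaces $\Sigma_\varepsilon$ of uniformly bounded diameter. Each has a simple closed geodesic $\gamma_\varepsilon$ of length at most $20\operatorname{diam}\Sigma_\varepsilon$. For a sphere this is [LNR]; otherwise take a shortest noncontractible closed curve.

Each $\gamma_\varepsilon$ meets $Q_\delta$, since otherwise it would touch a strictly convex level circle of $r$ or $t$ from inside. Parametrize $\gamma_\varepsilon$ by arclength, starting in $Q_\delta$. Along a sequence $\varepsilon\to0$, the initial vectors converge and the lengths converge to some $\ell$. We have $\ell>0$, because the injectivity radius of $Q$ is bounded below on $Q_\delta$.

Let $\gamma:I\to Q$ be the maximal geodesic with the limiting initial vector. Then $\gamma_\varepsilon\to\gamma$ smoothly on compact subintervals of $I$. There are two cases.

- If $|I|>\ell$, then $\gamma$ is periodic.
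- Otherwise $I$ is bounded, so $\gamma$ leaves every compact set at both ends. Each end converges to an omitted point.

A transverse self-intersection of $\gamma$ would persist in $\gamma_\varepsilon$, so there is none. The image of $\gamma$ is thus an embedded circle or a properly embedded line. Its preimage $L$ has the required properties, and $\overline L\setminus L$ consists of at most two orbits.

### Infinitely many smooth examples

Suppose also that all orbits in $Z$ have the same dimension. In the local model at $p\in Z$, choose $x=[1,0,e,w]\in Z^\circ$. Its stabilizer contains the identity component $H^0$ of $H$. As $H^0$-modules, $T_xM\cong T_pM$ and $O_x\cong\mathfrak k/\mathfrak h\cong O_p$. Hence $E_p\cong E_x$ is a trivial $H^0$-module, and $\mu_W=0$.

It follows that $Z$ is smooth and $Z/K$ is a compact two-dimensional orbifold, with charts in the spaces $E_p$. Let $H_1$ be the kernel of $H\to U(E_p)$. In such a chart, $v$ extends to a smooth positive function, namely $e^{nf}$ times the volume of the orbit immersion $K/H_1\to M$. So $g_{HL}$ is a smooth orbifold metric.

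By Lange's theorem [La], every compact Riemannian 2-orbifold has infinitely many geometrically distinct closed geodesics. Each has a horizontal lift $c:\mathbb R\to Z$ with $c(t+\ell)=k\,c(t)$ for some $\ell>0$ and $k\in K$. The pointwise stabilizer $H_c$ of $c$ is normalized by $k$. It has finite index in each $K_{c(t)}$, by uniqueness of horizontal geodesics.

The map $K/H_c\times\mathbb R\to M$, $(aH_c,t)\mapsto a\,c(t)$, is a Lagrangian immersion and descends to a compact mapping torus. It is minimal on a dense set by Theorem A(c), hence everywhere. Distinct geodesics give distinct images. This completes the proof of Theorem C. ∎

### Proof of Corollary D

If such a varifold exists, then $Q\neq\emptyset$ by Theorem A, and Theorem B applies.

For the converse, let $\theta$ be a Chevalley involution of $K$, that is, an involutive automorphism that inverts a maximal torus. Decompose $\mathbb V$ orthogonally into irreducible representations. Twisting one of them by $\theta$ conjugates its character. So it carries an antiunitary map $c$ with $ck=\theta(k)c$ for all $k\in K$.

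By Schur's lemma, $c^2$ is a scalar. The map $c$ preserves the highest weight line, and an antiunitary map of a line squares to $1$. Thus $c^2=1$.

The direct sum of these maps is a real structure on $\mathbb V$. It induces an antiholomorphic isometric involution of $M$ that normalizes $K$ and fixes the real flags. Theorem C now gives the varifold. ∎
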